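\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[margin=28mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{\bf Clustered list colouring of graphs with an\\ excluded subgraph and sublinear separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $K_{s,t}$-subgraph-free graphs with $O(n^\beta)$ separators, where $0<\beta<1$, can be coloured with bounded clustering from any lists of size $s+\lfloor 1/(1-\beta)\rfloor+1$. This bound is best possible for all $s$ and $\beta$. More precisely, lists of size $s+d$ suffice, where $d$ is the asymptotic dimension of the bounded degree subgraphs. The case $d=1$ gives a theorem of Liu and Wood on graphs of bounded tree-width. The case $d=2$ gives list versions of their theorems on layered tree-width and excluded minors, and proves a conjecture of Crouch and Liu. We also determine the clustered list-chromatic number of every class of bounded tree-width.
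\end{abstract}

\section{Introduction}
\label{Intro}

A colouring of a graph has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. Such colourings have been studied intensively, largely in connection with Hadwiger's conjecture; see \cite{Survey} for a survey. In a series of papers, Liu and Wood \cite{LW1,LW2,LW} showed that for several structured graph classes, the number of colours needed for bounded clustering is controlled by an excluded complete bipartite subgraph. This paper proves the same for every class with strongly sublinear separators, in the setting of list colouring, and with the optimal number of colours.

We start with the definitions. A graph is \emph{$k$-list-colourable with clustering $c$} if, whenever each vertex $v$ has a list $L(v)$ of $k$ colours, some colouring with clustering $c$ gives each vertex a colour from its list. For a class $\GG$, the \emph{clustered list-chromatic number} $\ch_\star(\GG)$ is the least $k$ such that, for some $c$, every graph in $\GG$ has this property. The \emph{clustered chromatic number} $\chi_\star(\GG)$ is defined in the same way with identical lists. More generally, a graph is \emph{$p{:}\ell$-list-colourable with clustering $c$} if from any lists of size $p$ one can give each vertex $\ell$ colours, so that the vertices holding any one colour induce a subgraph whose components have at most $c$ vertices.

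A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose deletion leaves components with at most $n/2$ vertices. For $\beta\in(0,1)$, a class $\GG$ \emph{admits $O(n^\beta)$ separators} if, for some constant $C$, every $n$-vertex subgraph of a graph in $\GG$ has a balanced separator of size at most $Cn^\beta$. These are the classes with \emph{strongly sublinear separators}.

The following is known for $K_{s,t}$-subgraph-free graphs.
\begin{itemize}
\item For bounded tree-width, $\ch_\star\leq s+1$ \cite{LW2}. Using quasi-tree-partitions, Liu and Wood \cite{LW} strengthened this to $(\ell s+1){:}\ell$-list-colourability.
\item For bounded layered tree-width \cite{LW1}, and for an excluded minor \cite{LW2}, $\chi_\star\leq s+2$. The proofs do not handle lists. For an excluded minor and $s=1$, the list version is due to Crouch and Liu \cite{CL}, building on work of Dvo\v{r}\'ak and Norin \cite{DNweak}.
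\item For strongly sublinear separators, lists of size $s$ suffice for monochromatic components of bounded \emph{degree} \cite{OOW}. Liu and Wood \cite{LW} combined this with \cite{DS} to show that the \emph{fractional} clustered chromatic number is at most $s$.
\end{itemize}
Our main result bounds $\ch_\star$ in the last of these settings, which contains the other two. The constant $C$ and the parameter $t$ affect only the clustering.

\begin{thm}
\label{Main}
Let $s,t\in\NN$ and $\beta\in(0,1)$. If $\GG$ is a class of $K_{s,t}$-subgraph-free graphs admitting $O(n^\beta)$ separators, then
\[
\ch_\star(\GG)\leq s+\left\lfloor\frac{1}{1-\beta}\right\rfloor+1 .
\]
For all $s$ and $\beta$, there is such a class (for some $t$) for which $\chi_\star(\GG)$ already equals this bound.
\end{thm}

The term added to $s$ is a dimension. Let $G^r$ be the graph on $V(G)$ in which two vertices are adjacent if their distance in $G$ is at most $r$. A class $\BB$ of bounded maximum degree has \emph{asymptotic dimension} at most $d$ if for every $r$ there exists $c$ such that $G^r$ is $(d+1)$-colourable with clustering $c$ for all $G\in\BB$. For bounded degree this is equivalent to Gromov's definition \cite{Bonamy}. For an arbitrary class $\GG$, let $\dim\GG$ be the least $d$ such that, for every $\Delta$, the class of subgraphs of members of $\GG$ with maximum degree at most $\Delta$ has asymptotic dimension at most $d$. The upper bound in Theorem~\ref{Main} is the case $\ell=1$ of the next result.

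\begin{thm}
\label{Dimension}
Let $\GG$ be a class of $K_{s,t}$-subgraph-free graphs admitting $O(n^\beta)$ separators, and let $d:=\dim\GG$. Then $d\leq\floor{1/(1-\beta)}+1$, and for each $\ell\in\NN$ there exists $c$ such that every graph in $\GG$ is $(\ell s+d){:}\ell$-list-colourable with clustering $c$.
\end{thm}

Letting $\ell\to\infty$ gives a list version of the fractional bound $s$ mentioned above. Bonamy et al.~\cite{Bonamy} proved that classes of bounded tree-width have asymptotic dimension at most $1$. So Theorem~\ref{Dimension} contains the results in the first item above. They also proved that the dimension is at most $2$ for bounded layered tree-width and for an excluded minor. Both kinds of class admit $O(\sqrt n)$ separators \cite{DMW,AST}, so we obtain:

\begin{cor}
\label{Two}
Let $\GG$ be a class of $K_{s,t}$-subgraph-free graphs that has bounded layered tree-width or excludes a fixed minor. Then $\ch_\star(\GG)\leq s+2$.
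\end{cor}

For layered tree-width, the case $s=1$ was conjectured by Crouch and Liu \cite{CL}. For excluded minors, $s+2$ is optimal \cite{LW2}. As an example with $s=3$, graphs drawn on a fixed surface with a bounded number of crossings per edge are $5$-list-colourable with bounded clustering; they were shown to be $5$-colourable in \cite{LW1}. For an example outside Corollary~\ref{Two}, Theorem~\ref{Main} and the separator theorem in \cite{MTTV} give $\ch_\star\leq s+d+1$ for $K_{s,t}$-subgraph-free intersection graphs of balls in $\mathbb{R}^d$.

Crouch and Liu also raised the question of whether graphs of bounded layered tree-width and arbitrary degree can be coloured from lists of size $3$ with monochromatic components of bounded weak diameter. Proposition~\ref{Weak} shows that they cannot, and that no absolute list size suffices.

For bounded tree-width we obtain an exact answer. A \emph{$(k,m,n)$-fan} consists of an $n$-vertex path $P$, a set $X$ of at most $m$ further vertices, and $k-1$ edges from each vertex of $P$ to $X$.

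\begin{thm}
\label{Exact}
Let $k,w\in\NN$, and let $\GG$ be any class of graphs with tree-width at most $w$. Then $\ch_\star(\GG)\leq k$ if and only if, for some $n$, no graph in $\GG$ contains $K_{k,n}$ or a $(k,12w+11,n)$-fan as a subgraph.
\end{thm}

Dvo\v{r}\'ak and Norin \cite{Islands} obtained such a characterisation for \emph{minor-closed} classes of bounded tree-width, where it is enough to exclude fans with $|X|=k-1$. Theorem~\ref{Exact} also implies the result in \cite{LW} on list colouring graphs with no 1-extension of $K_{s,a}$ and no skewered $K_{s,b}$.

\subsection{Trimming}

All our upper bounds on list size come from one statement about bounded degree graphs. Call a set $X\subseteq V(G)$ \emph{$c$-clustered} if each component of $G[X]$ has at most $c$ vertices. Let $L$ assign a finite, possibly empty, list of colours to each vertex, and let $W(v)\subseteq L(v)$ for each $v$. An \emph{$\alpha$-component} of $L-W$ is a component of the subgraph induced by $\{v:\alpha\in L(v)\setminus W(v)\}$. We call $W$ an \emph{$(m,c)$-trimming} of $L$ if $|W(v)|\leq m$ for each vertex $v$, and for each colour $\alpha$ every $\alpha$-component has at most $c$ vertices. After trimming, \emph{every} colouring from the remaining lists has clustering $c$.

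A class is \emph{$m$-trimmable} if for every $p$ there exists $c$ such that, for every graph in the class, every assignment of lists of size at most $p$ has an $(m,c)$-trimming. Note that $m$ does not depend on $p$.

\begin{thm}
\label{Trim}
Let $\BB$ be a class of bounded maximum degree admitting $O(n^\beta)$ separators, and let $d$ be its asymptotic dimension. Then $d\leq\floor{1/(1-\beta)}+1$, and $\BB$ is $d$-trimmable.
\end{thm}

The proof has three steps. Section~\ref{Structure} constructs a layering whose layers have polynomial growth at a prescribed scale. It takes the place of a tree-partition, and it leads to a partition of the graph at scale $R$ into pieces of size $2^{O(R)}$. Section~\ref{Enclosing} surrounds these pieces by processing the colours in random order, which fails only with probability about $1/R!$ along any one walk. This gives a trimming of bounded size. Section~\ref{Reducing} reduces that size to $d$. Theorem~\ref{Dimension} is deduced in Section~\ref{Excluded}, and Theorem~\ref{Exact} in Section~\ref{Treewidth}.

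\section{Preliminaries}

Let $\NN:=\{1,2,\dots\}$, $\NN_0:=\NN\cup\{0\}$ and $[n]:=\{1,\dots,n\}$. Graphs are simple, and are finite except in the proof of Proposition~\ref{Lower}. For $X\subseteq V(G)$, let $N^r[X]$ be the set of vertices at distance at most $r$ from $X$ in $G$. The set $N^r[v]:=N^r[\{v\}]$ is a \emph{ball of radius $r$}. If $\Delta(G)<D$, then $|N^r[X]|\leq D^r|X|$.

A \emph{layering} of $G$ is a partition $(V_0,V_1,\dots)$ of $V(G)$ into possibly empty sets such that each edge lies within one layer or joins consecutive layers. A graph has \emph{layered tree-width} at most $k$ if it has a layering and a tree-decomposition such that each bag meets each layer in at most $k$ vertices \cite{DMW}.

For an integer $D\geq2$ and $\eps\in(0,1)$, say $G$ is \emph{$(D,\eps)$-fragmentable} if $\Delta(G)<D$ and, for all $A\subseteq V(G)$ and $N\in\NN$, there exists $Z\subseteq A$ such that
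\[
|Z|\leq DN^{-\eps}|A| \quad\text{and}\quad A\setminus Z\text{ is $N$-clustered.}
\]
Part (a) of the next lemma goes back to Lipton and Tarjan \cite{LT}.

\begin{lem}
\label{Frag}
\textup{(a)} If $\BB$ has bounded maximum degree and admits $O(n^{1-\eps})$ separators, then for some $D$ every graph in $\BB$ is $(D,\eps)$-fragmentable.

\textup{(b)} If $G$ is $(D,\eps)$-fragmentable and $r\in\NN$, then $G^r$ is $(D^{2r+1},\eps)$-fragmentable.
\end{lem}

\begin{proof}
(a) Start with $G[A]$. While some component has $m>N$ vertices, delete a balanced separator of it of size at most $Cm^{1-\eps}$, and charge $Cm^{-\eps}$ to each of its $m$ vertices. The components in which a given vertex is charged have more than $N$ vertices, and each is at most half the size of the previous one. So each vertex is charged at most $CN^{-\eps}/(1-2^{-\eps})$ in total.

(b) The degree condition is clear. Given $A$ and $N$, let $A':=N^r[A]$. Choose $Z'\subseteq A'$ such that $|Z'|\leq DN^{-\eps}|A'|$ and $A'\setminus Z'$ is $N$-clustered in $G$. Let $Z:=A\cap N^r[Z']$, so $|Z|\leq D^{2r+1}N^{-\eps}|A|$. Each $v\in A\setminus Z$ satisfies $N^r[v]\subseteq A'\setminus Z'$. Hence every component of $G^r[A\setminus Z]$ lies within a component of $G[A'\setminus Z']$.
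\end{proof}

\section{Lower Bounds}

The next result proves the second assertion of Theorem~\ref{Main}. It applies the standard dominant-vertex construction (see \cite{Survey,LW2}) to hyperbolic space.

\begin{prop}
\label{Lower}
Let $s\in\NN$, $\beta\in(0,1)$ and $a:=\floor{1/(1-\beta)}$. For some $t$, there is a class $\GG$ of $K_{s,t}$-subgraph-free graphs admitting $O(n^\beta)$ separators with $\chi_\star(\GG)\geq s+a+1$.
\end{prop}

\begin{proof}
We use two known facts about an infinite bounded degree graph $\Gamma$ that is quasi-isometric to hyperbolic space $\mathbb{H}^{a+1}$. First, $\Gamma$ has asymptotic dimension $a+1$; see \cite{BS}. Second, its $n$-vertex subgraphs have balanced separators of size $O(\log n)$ if $a=1$, and $O(n^{1-1/a})$ if $a\geq2$ \cite{BST}. Both bounds are $O(n^\beta)$.

By the first fact, some power of $\Gamma$ has no $(a+1)$-colouring with bounded clustering. This power also has bounded degree and is quasi-isometric to $\mathbb{H}^{a+1}$, so we may assume it is $\Gamma$ itself. Let $\Delta:=\Delta(\Gamma)$. By compactness, for each $c$ some finite subgraph $G_{1,c}$ of $\Gamma$ has no $(a+1)$-colouring with clustering $c$. For $i\geq2$, form $G_{i,c}$ from $c$ disjoint copies of $G_{i-1,c}$ by adding a vertex $v$ adjacent to all others. We verify three properties by induction on $i$.

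First, $G_{i,c}$ has no $(i+a)$-colouring with clustering $c$, since in such a colouring one of the copies would miss the colour of $v$. Second, $G_{i,c}$ does not contain $K_{i,\Delta+i}$, since otherwise $G_{i,c}-v$, and hence one of the copies, would contain $K_{i-1,\Delta+i-1}$. Third, every $n$-vertex subgraph of $G_{i,c}$ has a balanced separator of size $O(n^\beta)+i-1$: delete $v$, and then a balanced separator of a largest remaining component. So $\GG:=\{G_{s,c}:c\in\NN\}$ is as required.
\end{proof}

Corollary~\ref{Two} has no analogue for weak diameter in graphs of unbounded degree.

\begin{prop}
\label{Weak}
For all $k,h\in\NN$ there is a graph $G$ of layered tree-width at most $k$, with lists of size $k$, such that every colouring from these lists has a monochromatic path whose ends are at distance at least $h$ in $G$.
\end{prop}

\begin{proof}
Consider the following game. Builder presents vertices one at a time, each with a layer, a list, and a set of neighbours among the currently \emph{active} vertices. Painter colours each vertex from its list at once. A new vertex stays active until Builder deactivates it.

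Define strategies for Builder recursively. In $\Sigma_0$, Builder presents a vertex in layer $0$ whose list consists of $k$ new colours. In $\Sigma_i$, Builder first runs $\Sigma_{i-1}$ a total of $k$ times, leaving new active vertices $u_1,\dots,u_k$. Builder then presents a vertex in layer $i$, adjacent to $u_1,\dots,u_k$, whose list consists of their colours, and deactivates $u_1,\dots,u_k$. By induction, a run of $\Sigma_i$ leaves exactly one new active vertex. This vertex lies in layer $i$, is joined to layer $0$ by a monochromatic path, and has a colour introduced during that run. In particular, $u_1,\dots,u_k$ have distinct colours. No layer ever has more than $k$ active vertices.

Let $T$ be the game tree of $\Sigma_h$, in which a node is the presentation of a vertex and the branching records Painter's replies. Let $G$ have one vertex for each node, with the layer, list and neighbours presented there. Take as the bag of a node the vertices active at that moment, including the new one. This tree-decomposition shows that $G$ has layered tree-width at most $k$. A colouring of $G$ from its lists is a strategy for Painter, so it contains a monochromatic path from layer $0$ to layer $h$.
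\end{proof}

\section{Structural Results}
\label{Structure}

Ding and Oporowski \cite{DO} showed that graphs of bounded degree and bounded tree-width have tree-partitions of bounded width. Consequently these graphs have a layering in which any few consecutive layers induce small components. The next lemma is a substitute that needs only separators. Its proof repeatedly moves vertices up to higher layers, and the weights that select them are in the spirit of online covering algorithms \cite{Online}.

\begin{lem}
\label{Layering}
Let $G$ be $(D,\eps)$-fragmentable, and let $\lambda,R,N\in\NN$ satisfy
\[
N^\eps\geq16(R+1)D(2D)^\lambda .
\]
Then $G$ has a layering $(V_0,V_1,\dots)$ such that, for each $i\in\NN_0$, every ball of radius $R$ in the graph $G[V_i\cup\dots\cup V_{i+\lambda-1}]$ has fewer than $2N$ vertices.
\end{lem}

\begin{proof}
We maintain weights $x_i(v)\geq0$ for $i\in\NN_0$ and $v\in V(G)$, all initially $0$. At any time, define
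\begin{align*}
Z_i&:=\{v:x_i(v)\geq1\},\\
h(v)&:=\max\big(\{0\}\cup\{i+\lambda-\dist_G(v,z):i\in\NN_0,\ z\in Z_i\}\big),\\
V_i&:=\{v:h(v)=i\},\qquad A_i:=\{v:h(v)\geq i\}.
\end{align*}
The values of $h$ at adjacent vertices differ by at most $1$, so $(V_0,V_1,\dots)$ is a layering.

Suppose that for some $i$, the ball $Y$ of radius $R$ around a vertex $y$ in $G[V_i\cup\dots\cup V_{i+\lambda-1}]$ has at least $2N$ vertices. Then perform the following \emph{$i$-step}. For each $u\in Y$, choose a $yu$-path $P_u$ in $G[Y]$ of length at most $R$. For each $v\in Y$, increase $x_i(v)$ by
\[
|\{u\in Y:v\in V(P_u)\}|\,/\,|Y| .
\]
It suffices to show that only finitely many steps can be performed.

The weights never decrease, so neither does $h$, and each set $A_i$ only grows. An $i$-step adds at most $1$ to each weight, and at most $R+1$ in total. A vertex $v\in Z_i$ has $h(v)\geq i+\lambda$, so it takes no part in later $i$-steps. Thus $x_i(v)<2$ at all times.

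We claim that at all times and for every $i$,
\begin{equation}
\label{Sparse}
|Z_i|\leq\frac{|A_i|}{4(2D)^\lambda}.
\end{equation}
Fix a time, and say $m$ $i$-steps have been performed. Choose $Z\subseteq A_i$ such that $|Z|\leq DN^{-\eps}|A_i|$ and $A_i\setminus Z$ is $N$-clustered. Consider any one of these $m$ steps. Its ball $Y$ is contained in the current set $A_i$. If $P_u$ avoids $Z$, then $u$ and $y$ lie in the same component of $G[A_i\setminus Z]$. This happens for at most $N\leq|Y|/2$ vertices $u$, so the step added at least $1/2$ to $\sum_{v\in Z}x_i(v)$. Hence $m/2\leq2|Z|$, and
\[
|Z_i|\leq\sum_{v}x_i(v)\leq(R+1)m\leq4(R+1)DN^{-\eps}|A_i| .
\]
This proves \eqref{Sparse}.

Let $n:=|V(G)|$ and $\Phi:=\sum_{j\geq0}(2D)^j|A_j|$, which is a finite sum. For $j\geq1$, each vertex of $A_j$ is within distance $i+\lambda-j$ of $Z_i$ for some $i\geq j-\lambda$. Therefore, by \eqref{Sparse},
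\[
\Phi\leq n+\sum_{i\geq0}|Z_i|\sum_{j=1}^{i+\lambda}(2D)^jD^{i+\lambda-j}
\leq n+2(2D)^\lambda\sum_{i\geq0}(2D)^i|Z_i|
\leq n+\frac{\Phi}{2}.
\]
So $\Phi\leq2n$ at all times. On the other hand, an $i$-step puts its centre $y$ into $Z_i$. This increases $h(y)$, and hence increases the integer $\Phi$. Thus the process stops.
\end{proof}

We now colour the layers using the random balls of Linial and Saks \cite{LS} and the Lov\'asz Local Lemma. This combination is known for graphs of polynomial growth; see \cite{BY}. What matters later is that the clustering is polynomial in $D$.

\begin{lem}
\label{Poly}
Let $\eps\in(0,1)$ and $\lambda:=\floor{1/\eps}+1$. There exists $\gamma=\gamma(\eps)$ such that, for every $D\geq2$, every $(D,\eps)$-fragmentable graph $G$ is $(\lambda+1)$-colourable with clustering $D^\gamma$.
\end{lem}

\begin{proof}
For an integer $\kappa$ to be chosen, let
\[
R:=D^\kappa,\qquad
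N:=\big\lceil(16(2R+1)D(2D)^\lambda)^{1/\eps}\big\rceil,\qquad
q:=\frac{\ln(2NR)}{R},
\]
and let $\gamma:=(\kappa+2\lambda+7)/\eps+2$. Then $2N\leq D^\gamma$ and $q\leq(\gamma+\kappa)D^{1-\kappa}$. Hence
\[
8\lambda N(2q)^\lambda\leq4\lambda(2\gamma+2\kappa)^\lambda D^{\gamma+\lambda-\lambda\kappa}.
\]
Since $\lambda>1/\eps$, the exponent of $D$ tends to $-\infty$ linearly in $\kappa$. So we may fix $\kappa$, depending only on $\eps$, such that for all $D\geq2$,
\begin{equation}
\label{LLL}
8\lambda N(2q)^\lambda\leq1 .
\end{equation}
In particular $q<1$.

Apply Lemma~\ref{Layering} with radius $2R$. For $j\in\{0,\dots,\lambda\}$, obtain $G_j$ from $G$ by deleting the layers $V_i$ with $i\equiv j\pmod{\lambda+1}$. Each vertex lies in exactly $\lambda$ of the graphs $G_j$. Each component of $G_j$ lies within $\lambda$ consecutive layers, so every ball of radius $2R$ in $G_j$ has fewer than $2N$ vertices.

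Fix an ordering of $V(G)$. Independently for each $j$ and each $u\in V(G_j)$, choose a radius $r_j(u)\in\{0,\dots,R\}$ with $\Pr[r_j(u)\geq i]=(1-q)^i$ for $0\leq i\leq R$. The \emph{$j$-owner} of $v\in V(G_j)$ is the first vertex $u$ with $\dist_{G_j}(u,v)\leq r_j(u)$. It exists, since $u=v$ satisfies this inequality. Say $v$ is \emph{$j$-safe} if the inequality is strict for its $j$-owner.

If $v$ is $j$-safe with $j$-owner $u$, then the $j$-owner of each neighbour of $v$ in $G_j$ is no later than $u$. So adjacent $j$-safe vertices have the same $j$-owner, and the set of $j$-safe vertices is $2N$-clustered. It remains to make every vertex $j$-safe for some $j$, since we can then give it colour $j$.

Let $v\in V(G_j)$, and let $u$ be at distance $i$ from $v$ in $G_j$. If $i<R$, then conditional on $u$ being the $j$-owner of $v$, the probability that $r_j(u)=i$ equals $q$. If $i=R$, then $u$ is the $j$-owner of $v$ with probability at most $(1-q)^R\leq1/(2NR)$. Thus $v$ fails to be $j$-safe with probability at most $q+1/R\leq2q$.

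Let $E_v$ be the event that $v$ is $j$-safe for no $j$. Then $\Pr[E_v]\leq(2q)^\lambda$. This event is determined by the radii $r_j(u)$ with $\dist_{G_j}(u,v)\leq R$. So it is mutually independent of the events $E_{v'}$ for which $v'$ is not within distance $2R$ of $v$ in any $G_j$, that is, of all but at most $2\lambda N$ events. By \eqref{LLL} and the Local Lemma, with positive probability no event $E_v$ occurs.
\end{proof}

\section{List Colouring}

\subsection{Enclosing a Set}
\label{Enclosing}

To stop monochromatic components from escaping a set $P$, Liu and Wood \cite{LW2} forbid one colour on each of the successive neighbourhoods of $P$. The radius this requires grows with the number of colours on $P$. The next lemma needs only radius $o(\log|P|)$. Its proof uses the fact that long increasing paths are rare in a random order, as in the analysis of random greedy algorithms \cite{NO}.

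\begin{lem}
\label{Enclose}
Let $G$ be a graph with $\Delta(G)<D$, and let $L$ be an assignment of lists of size at most $p$. Let $P\subseteq V(G)$ and $R\in\NN$ satisfy $|P|(Dp)^R<R!$. Then there are sets $W(v)\subseteq L(v)$ of size at most $1$, empty for $v\notin N^R[P]$, such that for every colour $\alpha$, each $\alpha$-component of $L-W$ that meets $P$ lies within $N^R[P]$.
\end{lem}

\begin{proof}
Given an ordering of the colours, an \emph{ascent of length $h$} is a walk $v_0v_1\dots v_h$ with $v_0\in P$, together with colours $\alpha_1<\dots<\alpha_h$ such that $\alpha_i\in L(v_i)$ for $i\in[h]$. For $h=R$ there are at most $|P|(Dp)^R$ choices of a walk and a sequence of colours from its lists. In a uniformly random ordering, each choice is an ascent with probability at most $1/R!$. So we may fix an ordering with no ascent of length $R$, and hence with no longer ascent.

Start with $S:=P$ and all sets $W(v)$ empty, and process the colours in increasing order. When processing $\alpha$, let $S_\alpha$ be the set of vertices $v\notin S$ that have a neighbour in $S$ and satisfy $\alpha\in L(v)$. Put $W(v):=\{\alpha\}$ for each $v\in S_\alpha$, and then add $S_\alpha$ to $S$.

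Each vertex is added at most once. By induction, every vertex of $S_\alpha$ is the end of an ascent whose last colour is $\alpha$. Hence $S\subseteq N^R[P]$ throughout. Finally, let $S'$ be the set $S$ just before $\alpha$ is processed. No neighbour of $S'$ outside $S'$ retains the colour $\alpha$. So every $\alpha$-component that meets $P$ lies within $S'$.
\end{proof}

\begin{lem}
\label{Rough}
For every $D\geq2$ and $\eps\in(0,1)$, the class of $(D,\eps)$-fragmentable graphs is $(\floor{1/\eps}+2)$-trimmable.
\end{lem}

\begin{proof}
Let $\lambda$ and $\gamma$ be as in Lemma~\ref{Poly}. Given $p$, choose $R\in\NN$ with
\[
D^{\gamma(4R+1)}(Dp)^R<R! .
\]
This is possible because the left side is only exponential in $R$. Let $G$ be $(D,\eps)$-fragmentable, with lists $L$ of size at most $p$. By Lemmas~\ref{Frag}(b) and~\ref{Poly}, $G^{2R}$ has a $(\lambda+1)$-colouring with clustering $D^{\gamma(4R+1)}$. Call the vertex sets of its monochromatic components \emph{pieces}.

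Apply Lemma~\ref{Enclose} in $G$ to each piece $P$ to obtain $W_P$, and let $W(v):=\bigcup_PW_P(v)$. Two pieces of the same colour are at distance more than $2R$, so each vertex lies in $N^R[P]$ for at most $\lambda+1$ pieces $P$. Thus $|W(v)|\leq\lambda+1$. Each $\alpha$-component of $L-W$ meets some piece $P$ and is contained in an $\alpha$-component of $L-W_P$. It therefore lies in $N^R[P]$, and has at most $D^{\gamma(4R+1)+R}$ vertices.
\end{proof}

\subsection{Reducing to the Dimension}
\label{Reducing}

The next lemma is a form of the Kolmogorov trick from dimension theory; see \cite{BDLM}, and see \cite{EW} for related colourings of products.

\begin{lem}
\label{Kolmogorov}
Let $\BB$ have bounded maximum degree and asymptotic dimension at most $d$. For each $K\in\NN$ there exists $a\in\NN$ such that every $G\in\BB$ has sets $Z_1,\dots,Z_K\subseteq V(G)$, where each vertex lies in at most $d$ of these sets, and $V(G)\setminus Z_i$ is $a$-clustered for each $i$.
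\end{lem}

\begin{proof}
Say the graphs in $\BB$ have maximum degree less than $D$. Let $X_0,\dots,X_d$ be the colour classes of a colouring of $G^{2K}$ with clustering $c$, where $c$ is independent of $G$. Define
\[
Z_i:=\{v:\dist_G(v,X_j)=i\text{ for some }j\in[d]\}.
\]
Each vertex lies in at most $d$ of these sets. Let $C$ be a component of $G-Z_i$. If $V(C)\subseteq X_0$, then $|V(C)|\leq c$. Otherwise $C$ meets $X_j$ for some $j\in[d]$. Since $C$ is connected and avoids $Z_i$, all its vertices are at distance less than $i\leq K$ from $X_j$. Map each vertex of $C$ to a nearest vertex of $X_j$. The images of adjacent vertices are at distance less than $2K$, so all the images lie in one component of $G^{2K}[X_j]$. Hence $|V(C)|\leq cD^K$.
\end{proof}

If there are only $K$ colours in total, then Lemma~\ref{Kolmogorov} is a trimming: delete colour $i$ on $Z_i$. In general there are unboundedly many colours. The idea of the next proof is to use a trimming of a high power of $G$ to select a bounded number of colours near each vertex, and to number those colours in a locally consistent way.

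\begin{lem}
\label{Reduce}
Let $\BB$ have bounded maximum degree and asymptotic dimension at most $d$. Suppose there exists $M\in\NN$ such that $\{G^r:G\in\BB\}$ is $M$-trimmable for every $r\in\NN$. Then $\BB$ is $d$-trimmable.
\end{lem}

\begin{proof}
Say the graphs in $\BB$ have maximum degree less than $D$. Let $G\in\BB$ have lists $L$ of size at most $p$. Apply Lemma~\ref{Kolmogorov} with $K=M^2$ to obtain $a$ and sets $Z_{m,i}$ indexed by $m,i\in[M]$. Let $r:=2Ma$, and let
\[
L^+(v):=\bigcup_{u\in N^r[v]}L(u).
\]
These lists have size at most $pD^r$. So $L^+$ has an $(M,c)$-trimming $W^+$ in the graph $G^{2r+1}$, where $c$ is independent of $G$ and $L$. For $j\in\NN_0$, let
\[
F_j(v):=\bigcap_{u\in N^j[v]}W^+(u).
\]
Fix an ordering of the colours. Say a colour $\alpha$ has \emph{label $(m,i)$ at $u$} if $F_{(2(M-m)+1)a}(u)$ has exactly $m$ elements, of which $\alpha$ is the $i$-th. Let $W(u)$ be the set of colours in $L(u)$ that have a label $(m,i)$ at $u$ with $u\in Z_{m,i}$. Each label at $u$ belongs to at most one colour, so $|W(u)|\leq d$.

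Let $C$ be an $\alpha$-component of $L-W$ in $G$. We show that $|V(C)|\leq\max\{cD^r,a\}$.

\smallskip
\textbf{Case 1.} $\alpha\notin F_r(v)$ for every $v\in V(C)$: Each $v\in V(C)$ has a vertex $v'\in N^r[v]$ with $\alpha\notin W^+(v')$. Also $\alpha\in L(v)\subseteq L^+(v')$. If $u$ and $v$ are adjacent in $C$, then $\dist_G(u',v')\leq2r+1$. So all the vertices $v'$ lie in one $\alpha$-component of $L^+-W^+$ in $G^{2r+1}$. Hence $|V(C)|\leq cD^r$.

\smallskip
\textbf{Case 2.} $\alpha\in F_r(v)$ for some $v\in V(C)$: For $0\leq m\leq M$, let $f(m):=|F_{2(M-m)a}(v)|$. Then $f$ is non-decreasing, $f(0)\geq1$ and $f(M)\leq M$. Let $m$ be least with $f(m)\leq m$. Then $m\geq1$ and $f(m-1)\geq m$, so $f(m-1)=f(m)=m$. For every $u\in N^a[v]$,
\[
F_{2(M-m+1)a}(v)\subseteq F_{(2(M-m)+1)a}(u)\subseteq F_{2(M-m)a}(v).
\]
The outer sets both have $m$ elements and contain $\alpha$. So the middle set is the same for all such $u$, and $\alpha$ has one label $(m,i)$ throughout $N^a[v]$. It follows that $C$ avoids $N^a[v]\cap Z_{m,i}$.

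If $|V(C)|>a$, then $C$ has a connected subgraph on $a+1$ vertices that contains $v$. This subgraph lies within $N^a[v]$, and it meets $Z_{m,i}$ because $V(G)\setminus Z_{m,i}$ is $a$-clustered. This is a contradiction, so $|V(C)|\leq a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trim}]
Let $\eps:=1-\beta$. By Lemma~\ref{Frag}, there exists $D$ such that $G^r$ is $(D^{2r+1},\eps)$-fragmentable for all $G\in\BB$ and $r\in\NN$. Lemma~\ref{Poly} now gives $d\leq\floor{1/\eps}+1$. By Lemma~\ref{Rough}, the hypothesis of Lemma~\ref{Reduce} holds with $M=\floor{1/\eps}+2$. Thus $\BB$ is $d$-trimmable.
\end{proof}

\subsection{Excluded Subgraphs}
\label{Excluded}

The passage to bounded degree uses the light-edge argument of Edwards et al.~\cite{EKKOS} and Ossona de Mendez, Oum and Wood \cite{OOW}. For $X\subseteq V(H)$, let $N_H^{\geq s}(X)$ be the set of vertices outside $X$ that have at least $s$ neighbours in $X$.

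\begin{lem}
\label{Light}
Let $\GG$ be a class of $K_{s,t}$-subgraph-free graphs admitting $O(n^\beta)$ separators. There exists $\Delta$ such that every $G\in\GG$ has a spanning subgraph $B$ of maximum degree at most $\Delta$, and a vertex ordering in which each vertex has at most $s-1$ earlier neighbours in $G-E(B)$.
\end{lem}

\begin{proof}
Classes with strongly sublinear separators have bounded expansion \cite{DN}. In particular, there exists $\delta$ such that a graph has average degree at most $\delta$ whenever it, or its 1-subdivision, is a subgraph of a member of $\GG$. By \cite[Lemma~11]{LW}, there is then a constant $b=b(s,t,\delta)$ such that $|X|+|N_H^{\geq s}(X)|\leq b|X|$ for every subgraph $H$ of a member of $\GG$ and every $X\subseteq V(H)$. Let $\Delta:=\lceil b\delta\rceil$.

Every such non-empty graph $H$ has a vertex of degree less than $s$, or an edge whose ends both have degree at most $\Delta$. Suppose not, and let $X$ be the set of vertices of degree greater than $\Delta$. Then every other vertex lies in $N_H^{\geq s}(X)$, so $|V(H)|\leq b|X|$. Hence $H$ has average degree greater than $\Delta/b\geq\delta$, which is a contradiction.

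Starting from $G$, repeatedly delete such a vertex or such an edge until nothing remains. Let $E(B)$ be the set of edges that were deleted individually, and order the vertices in reverse order of deletion. When the first edge of $B$ at a vertex is deleted, that vertex has degree at most $\Delta$. So $\Delta(B)\leq\Delta$. The earlier neighbours of $v$ in $G-E(B)$ are precisely its neighbours at the time it is deleted, and there are at most $s-1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dimension}]
The bound on $d$ follows from Theorem~\ref{Trim}. Let $G\in\GG$ have lists $L$ of size $\ell s+d$, and apply Lemma~\ref{Light}. The graphs $B$ so obtained form a class of bounded maximum degree that admits $O(n^\beta)$ separators and has asymptotic dimension at most $d$. By Theorem~\ref{Trim}, $L$ has a $(d,c)$-trimming $W$ in $B$, where $c$ depends only on $\GG$ and $\ell$.

Colour the vertices in order. Give $v$ any $\ell$ colours of $L(v)\setminus W(v)$ that are not used on an earlier neighbour of $v$ in $G-E(B)$. This is possible since $\ell s+d-d-\ell(s-1)=\ell$. Every edge whose ends share a colour lies in $B$. So each monochromatic component of colour $\alpha$ is contained in an $\alpha$-component of $L-W$ in $B$, and has at most $c$ vertices.
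\end{proof}

For identical lists, this proof needs only Lemmas~\ref{Kolmogorov} and~\ref{Light}. Together with \cite{Bonamy}, those two lemmas give a short proof of the $(s+2)$-colouring theorems in \cite{LW1,LW2}.

\section{Bounded Tree-Width}
\label{Treewidth}

This section proves Theorem~\ref{Exact}. We use the main structural theorem of Liu and Wood, which provides clean quasi-tree-partitions of bounded width, degree and weight. With the definitions written out, it says the following.

\begin{thm}[{\cite[Corollary~15]{LW}}]
\label{Quasi}
For all $k,n,w\in\NN$ there exists $b$ such that the following holds. Every $K_{k,n}$-subgraph-free graph $G$ of tree-width at most $w$ has a partition $(B_x)_{x\in V(T)}$ of $V(G)$, indexed by a rooted tree $T$, and edge sets $(E_v)_{v\in V(G)}$ such that:
\begin{enumerate}
\item $\Delta(T)\leq b$, and $|B_x|\leq b$ for each node $x$;
\item for $v\in B_x$, the set $E_v$ consists of at most $k-1$ edges, each joining $v$ to the part of an ancestor of $x$ at distance at least $2$ from $x$;
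\item every edge in no set $E_v$ lies within one part or joins the parts of adjacent nodes;
\item for each node $x$, let $C_x$ be the set of vertices $u$ such that $u$ lies in the part of an ancestor of $x$ at distance at least $2$ from $x$, and $uv\in E_v$ for some $v$ in the part of $x$ or of a descendant of $x$; then $|C_x|\leq12w+11$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Exact}]
Let $m:=12w+11$.

$(\Longrightarrow)$ Suppose every graph in $\GG$ is $k$-list-colourable with clustering $c$. Then so are all their subgraphs. Let $M:=\max\{m,k\}$ and $n:=k^M(Mc+1)(c+1)$.

Consider a $(k,m,n)$-fan with path $P$ and set $X$. Give the vertices of $X$ pairwise disjoint lists of size $k$ that avoid the colour $0$. Choose disjoint subpaths $P_\phi$ of $P$, one for each colouring $\phi$ of $X$ from these lists, each with $(Mc+1)(c+1)$ vertices. Give each vertex $v$ of $P_\phi$ the list consisting of $0$ and the colours under $\phi$ of its $k-1$ neighbours in $X$. The remaining lists are arbitrary.

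Suppose a colouring from these lists has clustering $c$, and let $\phi$ be its restriction to $X$. Each vertex of $X$ has fewer than $c$ neighbours of its own colour, so at most $Mc$ vertices of $P_\phi$ have a colour other than $0$. Hence $c+1$ consecutive vertices of $P_\phi$ have colour $0$, which is a contradiction.

For $K_{k,n}$, let $X$ be the side of size $k$, again with disjoint lists. For each $\phi$, give the list $\phi(X)$ to $kc$ vertices of the other side. In any colouring from these lists, some vertex of $X$ has at least $c$ neighbours of its own colour. So no graph in $\GG$ contains either subgraph.

\smallskip
$(\Longleftarrow)$ Let $G\in\GG$ contain neither $K_{k,n}$ nor a $(k,m,n)$-fan, and let $L$ be an assignment of lists of size $k$. The constants $D$, $a$ and $c$ below depend only on $k$, $n$ and $w$. Apply Theorem~\ref{Quasi}. Call an edge \emph{long} if its ends lie in the parts of nodes at distance more than $n$ in $T$. Every long edge lies in some set $E_v$. Let $B$ be obtained from $G$ by deleting the long edges. By (1), $\Delta(B)<D$ for a constant $D$. Let $S$ be the set of vertices $v$ such that $E_v$ contains $k-1$ long edges.

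We claim that $B[S]$ has no $n$-vertex path. Suppose $P$ is such a path. For $v\in S$, no edge of $E_v$ lies in $B$. So by (3), the nodes whose parts meet $P$ form a subtree of $T$. Let $x$ be the root of this subtree. Each of its nodes is at distance at most $n-1$ from $x$. Hence for each $v\in V(P)$, the $k-1$ long edges in $E_v$ end in $C_x$. By (4), $G$ contains a $(k,m,n)$-fan, which is a contradiction. Since $\Delta(B)<D$, the claim implies that $S$ is $a$-clustered in $B$ for a constant $a$.

The graph $B^{a+1}$ has bounded maximum degree. It also has bounded tree-width, as one sees by replacing each bag $Y$ of a tree-decomposition of $B$ by the set of vertices within distance $a+1$ of $Y$ in $B$. Classes of bounded tree-width have bounded separators, and have asymptotic dimension at most $1$ \cite{Bonamy}. Let $L'(v):=\emptyset$ for $v\in S$, and $L'(v):=L(v)$ otherwise. By Theorem~\ref{Trim}, $L'$ has a $(1,c)$-trimming $W$ in $B^{a+1}$. Note that $W(v)=\emptyset$ for $v\in S$.

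Let $C$ be an $\alpha$-component of $L-W$ in $B$. If $V(C)\subseteq S$, then $|V(C)|\leq a$. Otherwise $V(C)\setminus S$ is connected in $B^{a+1}$, so it has at most $c$ vertices. Every vertex of $C$ is within distance $a$ of this set, so $|V(C)|\leq cD^a$.

Now colour the vertices in order of the depth of their nodes in $T$. Give $v$ a colour in $L(v)\setminus W(v)$ that is not used at the other end of a long edge in $E_v$. If $v\in S$, then $W(v)=\emptyset$ and there are $k-1$ such edges. If $v\notin S$, then $|W(v)|\leq1$ and there are at most $k-2$ such edges. In both cases a colour is available. No long edge is monochromatic, so the colouring has clustering $\max\{a,cD^a\}$.
\end{proof}

\end{document}
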